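# On the Capacity of the 2×2×2 Interference Network over Finite Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-flow two-hop ($2\times2\times2$) interference channel over $\mathbb F_q$, $q=p^m$, with fixed non-zero coefficients. Hong and Caire achieved the sum-rate $(2m-1)\log p$ when the cross-ratios $\gamma,\gamma'$ of the two hops have degree $m$ over $\mathbb F_p$. For every such network with invertible hops, and with no condition on the degrees, we determine the gap between the Shannon sum-capacity and the cut-set bound up to an absolute constant factor. The sum-capacity is $(2-\Theta(1/\kappa))\log q$, where $\kappa$ is the size of the smallest integer polynomial that vanishes at exactly one of $\gamma,\gamma'$. For random coefficients the gap is $\Theta(\min\{\log p,\sqrt{m\log p}\})$ bits. The converse rests on an entropy inequality for polynomial dilates. We also find the $\mathbb F_p$-linear sum-capacity exactly. Under the conditions of Hong and Caire it equals $(2m-\frac{2m}{4m-1})\log p$, unless $\gamma$ and $\gamma'$ are conjugate, in which case it meets the cut-set bound.

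## I. Introduction

The $2\times2\times2$ interference channel (IC) is the basic example of a network with several flows and several hops. In the Gaussian case, aligned interference neutralization achieves the cut-set bound of two degrees of freedom (DoF) for almost all channel gains [2], and aligned network diagonalization extends this to more users [3]. For linear relaying, Issa, Fong and Avestimehr [4] obtained $4/3$ DoF with real scalar gains and $2M-2/3$ DoF with $M$ antennas.

Finite-field models were studied by Hong and Caire [1] and, for single-hop networks, by Krishnamurthy and Jafar [5]. The main theorem of [1] gives the sum-rate $(2m-1)\log p$ over $\mathbb F_{p^m}$, provided that the cross-ratio of each hop has degree $m$. That paper leaves the capacity open, in particular for prime fields. The finite-field form of the generalized cut-set bound [6] depends only on ranks, and it does not go below $2m\log p$ when both hops are fully connected and invertible. We know of no earlier converse that does.

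The closest recent work concerns distributed linear computation. Sun [7] showed that a cross-ratio decides whether the cut-set bound is tight in a three-user problem, using Frobenius maps for achievability and sumset inequalities for the converse. Nonlinear alignment with integer intervals over finite fields appears in [8] and [9]. These works do not treat relay networks.

### A. Contributions

Theorem 1 bounds the sum-capacity, over all codes, by
$$\Big(2-\frac8\kappa\Big)\log q\;\le\; C\;\le\;\Big(2-\frac1{250\kappa}\Big)\log q .$$
Theorem 2 evaluates $\kappa$ for random coefficients. It shows that the loss of $\log p$ bits in [1] has the optimal order when $m\gtrsim\log p$. Otherwise the loss can be reduced to order $\sqrt{m\log p}$, and no further. For fixed $m$ and $p\to\infty$, the normalized sum-rate therefore improves from $(2m-1)/m$ to $2$, even for $m=1$.

Theorem 4 gives the exact linear sum-capacity. It strictly improves the rate of [1] for all $p$ and $m$ whenever the hops are invertible. For $m\ge2$ it also exceeds $(2m-2/3)\log p$, the finite-field analogue of the rate in [4].

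Our nonlinear scheme combines the neutralization of [2], the monomial signal sets of real alignment [10], and linear compression as in Körner and Marton [11]. The converse uses Tao's entropic Balog–Szemerédi–Gowers argument [12] and an inequality for polynomial dilates (Theorem 3). The proof of that inequality builds on the fibring and minimization method of Gowers, Green, Manners and Tao [13], on Raghavan's use of this method to control iterated sums [14], and on Bukh's binary expansion of dilates [15].

Section II collects definitions and entropy inequalities, and Section III describes the model. Section IV treats the Shannon capacity. Section V proves the inequality for dilates, Section VI treats linear codes, and Section VII concludes.

## II. Separating Polynomials and Entropy Calculus

Logarithms are to base 2. The *degree* of an element of $\mathbb F_q$ is the degree of its minimal polynomial over $\mathbb F_p$. Two elements are *conjugate* if they have the same minimal polynomial, or equivalently if an automorphism of $\mathbb F_q$ maps one to the other.

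**Definition 1.** A polynomial $P\in\mathbb Z[z]$ has *size at most $K$* if $\deg P<K$ and all its coefficients have absolute value less than $2^K$. The *separation index* $\kappa(\gamma,\gamma')$ is the least positive integer $K$ such that some polynomial of size at most $K$ vanishes at exactly one of $\gamma,\gamma'\in\mathbb F_q$. If there is none, $\kappa=\infty$. ◊

Constants do not separate, so $\kappa\ge2$. Conjugate elements satisfy the same integer polynomials, while non-conjugate elements are separated by an integer lift of either minimal polynomial. Thus $\kappa=\infty$ exactly when $\gamma$ and $\gamma'$ are conjugate.

Next, let $G$ be a finite abelian group with an automorphism $\theta$.

**Definition 2.** A *conditioned variable* $\mathbf A=(A|U)$ is a $G$-valued random variable $A$ together with finite-valued side information $U$. Its entropy is $h(\mathbf A)=H(A|U)$. For an endomorphism $\phi$ of $G$, put $\phi\mathbf A=(\phi A|U)$. For $\mathbf B=(B|V)$, realized independently of $\mathbf A$, put
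$$\mathbf A\pm\mathbf B=(A\pm B\,|\,U,V),\qquad \mathbf A\wedge\mathbf B=(A\,|\,A-B,U,V),$$
$$e(\mathbf A,\mathbf B)=h(\mathbf B-\mathbf A)-h(\mathbf B),\qquad D(\mathbf A,\mathbf B)=e(\mathbf A,\mathbf B)+e(\mathbf B,\mathbf A),$$
$$\rho(\mathbf A)=e(\mathbf A,\theta\mathbf A)=e(\theta\mathbf A,\mathbf A).\qquad ◊$$

Each occurrence of a bold symbol denotes a new independent copy. Thus $\mathbf A+\mathbf A$ involves two copies, whereas $2\mathbf A$ and $P(\theta)\mathbf A$ involve one. An ordinary random variable is a conditioned variable with constant side information.

The following facts are standard [12], [13]. Part (f) is the fibring inequality.

**Lemma 1.** For all conditioned variables:

- (a) $e(\mathbf A,\mathbf B)=h(\mathbf A)-h(\mathbf A\wedge\mathbf B)\ge0$, and $e(\mathbf B,\mathbf A)=e(\mathbf A,\mathbf B)+h(\mathbf B)-h(\mathbf A)$.
- (b) $e(\mathbf A,\mathbf B+\mathbf C)\le e(\mathbf A,\mathbf B)$. Also $e(\phi\mathbf A,\phi\mathbf B)\le e(\mathbf A,\mathbf B)$, with equality if $\phi$ is invertible.
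- (c) $e(\mathbf A\wedge\mathbf B,\mathbf C)\le\min\{e(\mathbf A,\mathbf C),e(\mathbf B,\mathbf C)\}$.
- (d) If $Z$ is independent of a possibly dependent pair $(E,F)$, then
$$H(E-F)\le H(E-Z)+H(Z-F)-H(Z).\tag{1}$$
In particular, $e(\mathbf A,\mathbf C)\le e(\mathbf A,\mathbf B)+e(\mathbf B,\mathbf C)$.
- (e) $e(\pm\mathbf A,\mathbf A)\le2\rho(\mathbf A)$.
- (f) $\rho(\mathbf A-\mathbf B)+\rho(\mathbf A\wedge\mathbf B)\le\rho(\mathbf A)+\rho(\mathbf B)$.

*Proof:* We condition on all side information and omit it from the notation. Parts (a) and (b) follow from $e(\mathbf A,\mathbf B)=I(A;B-A)$ and data processing. Part (c) follows from $H(C-A|A-B)=H(C-B|A-B)$ by dropping the conditioning.

For (d), each of the pairs $(E-Z,Z-F)$ and $(E,F)$ determines $E-F$, and together they determine $(E,F,Z)$. Submodularity gives
$$H(E-F)+H(E,F)+H(Z)\le H(E-Z)+H(Z-F)+H(E,F).$$

In (e), the plus sign is the triangle inequality through $\theta\mathbf A$. For the minus sign, (b) gives $h(\mathbf A+\mathbf A)\le h(\theta\mathbf A-\mathbf A-\mathbf A)\le h(\mathbf A)+2\rho(\mathbf A)$.

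For (f), let $A',B'$ be independent copies of $A,B$. By the chain rule,
$$H(A-\theta A')+H(B-\theta B')\ge H\big(A-B-\theta(A'-B')\big)+H(A-\theta A'\,|\,A-B,A'-B').$$
Now subtract $H(A)+H(B)=H(A-B)+H(A|A-B)$. ∎

## III. System Model

As in [1], the two hops have fixed matrices $(Q_{\ell k})_{\ell,k\in\{1,2\}}$ and $(Q_{\ell k})_{\ell,k\in\{3,4\}}$ with entries in $\mathbb F_q^\star$, known to all nodes. Their cross-ratios are
$$\gamma=\frac{Q_{12}Q_{21}}{Q_{11}Q_{22}},\qquad \gamma'=\frac{Q_{34}Q_{43}}{Q_{33}Q_{44}}.$$
After rescaling inputs and outputs, the network becomes
$$Y_1=X_1+X_2,\qquad Y_2=\gamma X_1+X_2,\qquad Y_3=X_3+X_4,\qquad Y_4=\gamma'X_3+X_4.\tag{2}$$

In a code of length $n$, all signals lie in $\mathbb F_q^n$. Source $k\in\{1,2\}$ maps its message $W_k$ to $X_k$, and the two messages are independent and uniform. Relay 1 maps $Y_1$ to $X_3$, and relay 2 maps $Y_2$ to $X_4$. Destination $k$ estimates $W_k$ from $Y_{k+2}$. Causal relays give the same rates, since successive blocks can be pipelined.

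The sum-capacity $C$ is the supremum of the sum-rates achievable with vanishing error probability, in bits per channel use. The linear sum-capacity $C_{\rm lin}$ is defined in the same way, with the messages in $\mathbb F_p$-vector spaces and with $\mathbb F_p$-linear maps at the sources and relays.

One user alone achieves $\log q$. If $\gamma=1$ or $\gamma'=1$, one hop has rank one, and so $C=C_{\rm lin}=\log q$. From now on $\gamma,\gamma'\notin\{0,1\}$.

## IV. Sum-Capacity of the Two-Hop IC over $\mathbb F_{p^m}$

Our main theorem is the following.

**Theorem 1.** For every $q=p^m$ and all $\gamma,\gamma'\in\mathbb F_q\setminus\{0,1\}$, with $\kappa=\kappa(\gamma,\gamma')$,
$$\frac{\log q}{250\,\kappa}\;\le\;2\log q-C\;\le\;\frac{8\log q}{\kappa}.$$
In particular, $C=2\log q$ if and only if $\gamma$ and $\gamma'$ are conjugate.

*Proof:* Achievability is proved in Section IV-A and the converse in Section IV-B. ∎

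For random coefficients, the order of the gap depends only on $p$ and $m$.

**Theorem 2.** Let the $Q_{\ell k}$ be independent and uniform on $\mathbb F_q^\star$, and let $\mu=\min\{\log p,\sqrt{m\log p}\}$. As $q\to\infty$ through any sequence of prime powers, with probability tending to one,
$$2m\log p-9\mu\;\le\; C\;\le\;2m\log p-\mu/300 .$$

*Proof:* Let $k=\lfloor\sqrt{\log q}\rfloor$. Since $\mu=\log q/\max\{m,\sqrt{\log q}\}$, it suffices by Theorem 1 to show that, with probability tending to one,
$$\max\{m,k\}\le\kappa\le\max\{m,k\}+1 .$$
The cross-ratios are independent and uniform on $\mathbb F_q^\star$. The proper subfields contain at most $2\sqrt q$ elements in total, and an element has at most $m$ conjugates. So with probability tending to one, $\gamma$ and $\gamma'$ differ from 1, have degree $m$, and are not conjugate.

A separating polynomial is non-zero modulo $p$, so it has degree at least $m$. Hence $\kappa>m$. There are at most $2^{k(k-1)}\le q2^{-k}$ polynomials of size at most $k-1$, and each one that is non-zero modulo $p$ has fewer than $k$ roots. Therefore
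$$\mathbb P(\kappa<k)\le \frac{2kq2^{-k}}{q-1}\to0 .$$

For the upper bound, suppose first that $p\le2^{k+1}$. The minimal polynomial of $\gamma$, with coefficients lifted to $[0,p)$, then separates and has size at most $\max\{m,k\}+1$.

Suppose instead that $p>2^{k+1}$. There are $2^{(k+1)^2}>q$ polynomials of degree at most $k$ with coefficients in $[0,2^{k+1})$, so two of them agree at $\gamma$. Their difference has size at most $k+1$, is non-zero modulo $p$, and can be chosen as a function of $\gamma$ alone. It vanishes at $\gamma'$ with probability at most $k/(q-1)$. ∎

**Example 1.** Let $q=p\ge5$, $\gamma=2$ and $\gamma'=3$. The polynomial $z-2$ shows that $\kappa=2$, so $C\le(2-\frac1{500})\log p$ however large $p$ is. A typical channel over the same field has $C=2\log p-\Theta(\sqrt{\log p})$. ◊

### A. Proof of Theorem 1: Achievable scheme

If $\gamma'=\sigma(\gamma)$ for a field automorphism $\sigma$, the relays send $\sigma(Y_1)$ and $-\sigma(Y_2)$. Then
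$$Y_3=(1-\gamma')\sigma(X_1),\qquad Y_4=(\gamma'-1)\sigma(X_2),\tag{3}$$
so $C=C_{\rm lin}=2\log q$. If $\kappa\le8$, a single user achieves the claimed rate. We therefore assume $8<\kappa<\infty$ and put $K=\kappa-1$.

Let $\mathcal A_t$ be the set of integer polynomials of degree less than $t$ with coefficients in $[0,2^t)$, and let $\mathcal A_t(\gamma)$ be the set of their values at $\gamma$. Both $\mathcal A_t+\mathcal A_t$ and $z\mathcal A_t+\mathcal A_t$ are contained in $\mathcal A_{t+1}$. The difference of two members of $\mathcal A_K$ has size at most $K<\kappa$, so
$$\psi:\mathcal A_K(\gamma)\to\mathcal A_K(\gamma'),\qquad \psi(P(\gamma))=P(\gamma'),$$
is a well-defined bijection.

Put $a_t=\log|\mathcal A_t(\gamma)|\ge1$. The decomposition
$$\mathcal A_{2t}=\mathcal A_t+2^t\mathcal A_t+z^t\mathcal A_t+2^tz^t\mathcal A_t$$
gives $a_{2t}\le4a_t$. Hence the product of the $\lfloor K/2\rfloor$ ratios $a_t/a_{t+1}$ with $\lceil K/2\rceil\le t<K$ is at least $1/4$. We fix $t<K$ such that
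$$\frac{a_t}{a_{t+1}}\ge4^{-1/\lfloor K/2\rfloor}\ge1-\frac{2\ln4}{\kappa-2}\ge1-\frac4\kappa.\tag{4}$$

*1) Encoding at the sources:* Fix $0<\epsilon<1$ and let $J=\lfloor(1-\epsilon)n\log q/a_{t+1}\rfloor$. Draw $M\in\mathbb F_q^{n\times J}$ uniformly. Source $k$ has a message $w_k\in\mathcal A_t(\gamma)^J$ and sends $Mw_k$.

Two distinct vectors have the same image under $M$ with probability $q^{-n}$. So a vector from a known set of at most $2^{Ja_{t+1}}$ candidates is determined by its image, except with probability at most $q^{-\epsilon n}$.

*2) Relaying operations:* The relays observe $Mu_1$ and $Mu_2$, where $u_1=w_1+w_2$ and $u_2=\gamma w_1+w_2$ lie in $\mathcal A_{t+1}(\gamma)^J$. They decode these vectors and send $M\psi(u_1)$ and $-M\psi(u_2)$, with $\psi$ applied entrywise. By the definition of $\psi$,
$$\psi(u_1)=\psi(w_1)+\psi(w_2),\qquad\psi(u_2)=\gamma'\psi(w_1)+\psi(w_2).$$

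*3) Decoding at the destinations:* The destinations observe $(1-\gamma')M\psi(w_1)$ and $(\gamma'-1)M\psi(w_2)$. Each decodes $\psi(w_k)$ and inverts $\psi$.

The error probability, averaged over $M$, is at most $4q^{-\epsilon n}$, so some fixed $M$ does at least as well. The sum-rate is $2Ja_t/n$. Letting $n\to\infty$ and $\epsilon\to0$ and using (4), we obtain $C\ge(2-8/\kappa)\log q$. ∎

### B. Proof of Theorem 1: Converse

We need the following inequality, which is proved in Section V. Its constant does not depend on the group.

**Theorem 3.** Let $\theta$ be an automorphism of a finite abelian group $G$, and let $P\in\mathbb Z[z]$ have size at most $K$. Every conditioned variable $\mathbf S$ on $G$ satisfies
$$e(P(\theta)\mathbf S,\mathbf S)\le(26K+9)\,\rho(\mathbf S).$$

The idea of the converse is that a good code makes the graph of a relay map nearly invariant under multiplication by $(\gamma,\gamma')$. A separating polynomial then contradicts Theorem 3.

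*1) The graphs of the relay maps:* Let $\kappa<\infty$, and take a sequence of codes with sum-rate at least $R$ and vanishing error probability. Put $N=n\log q$. By Fano's inequality, $H(W_k|Y_{k+2})\le\varphi$ for $k=1,2$, where $\varphi=o(n)$. Since $(X_3,X_4)$ determines $(Y_3,Y_4)$,
$$\delta:=2N-H(X_3,X_4)\le2N-nR+2\varphi.\tag{5}$$

Let $G=\mathbb F_q^n\times\mathbb F_q^n$ and $\theta(x,y)=(\gamma x,\gamma'y)$, and define
$$A=(Y_1,X_3),\qquad B=(Y_2,-X_4).$$
Then $H(A),H(B)\le N$ and $H(A,B)\ge H(X_3,B)\ge2N-\delta$. Hence
$$H(A|B),\;H(B|A),\;H(X_3|B)\;\ge\;N-\delta.\tag{6}$$
By (2), $A-B=((1-\gamma)X_1,Y_3)$ and $\theta A-B=((\gamma-1)X_2,Y_4)$. Thus
$$H(\lambda A-B)\le N+\varphi\qquad\text{for }\lambda\in\{1,\theta\}.\tag{7}$$

*2) Passing to independent variables:* We apply the argument of [12] to both values of $\lambda$, with the same conditioning. Let $\mathbf S_b$ have the law of $A$ given $B=b$, and let $\mathbf R_a$ have the law of $B$ given $A=a$. Given $(A,B)=(a,b)$, draw $A'\sim\mathbf S_b$ and $B'\sim\mathbf R_a$ independently. Both $(A',B)$ and $(A,B')$ are distributed as $(A,B)$, and
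$$H(A,B,A',B')=H(A,B)+H(A|B)+H(B|A)\ge4N-3\delta .$$

The triple $(\lambda A'-B,\ \lambda A-B,\ \lambda A-B')$ determines $\lambda A'-B'$, and so does the pair $(A',B')$. Together they determine all four variables. Submodularity and (7) give
$$H(\lambda A'-B')\le3(N+\varphi)+2N-(4N-3\delta)=N+3\delta+3\varphi .$$
By Lemma 1(d), $\rho(\mathbf S_b)\le e(\mathbf S_b,\mathbf R_a)+e(\mathbf R_a,\theta\mathbf S_b)$. Averaging over $(a,b)$ and using (6),
$$\mathbb E_b\,\rho(\mathbf S_b)\le H(A'-B')-H(B|A)+H(\theta A'-B')-H(A|B)\le8\delta+6\varphi.\tag{8}$$

*3) Applying the separating polynomial:* Let $P$ be a separating polynomial of size at most $\kappa$. Let $(S_1,S_2)$ and $(S_1',S_2')$ be independent copies of $\mathbf S_b$. The second coordinate is a function of the first, so $h(\mathbf S_b)=H(S_1)$.

For some $c\ne0$, the variable $\mathbf S_b-P(\theta)\mathbf S_b$ is either $(S_1',\,S_2'-cS_2)$ or $(S_1'-cS_1,\,S_2')$. In both cases its entropy is at least $H(S_1)+H(S_2)$, by the chain rule starting from the unchanged coordinate. Therefore $e(P(\theta)\mathbf S_b,\mathbf S_b)\ge H(X_3|B=b)$. Averaging over $b$ and applying (6), Theorem 3 and (8) yields
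$$N-\delta\le(26\kappa+9)(8\delta+6\varphi).$$
Divide by $n$, let $n\to\infty$, and use (5) and $\kappa\ge2$:
$$2\log q-R\ge\frac{\log q}{208\kappa+73}\ge\frac{\log q}{250\kappa}.\qquad∎$$

## V. An Entropy Inequality for Polynomial Dilates

The binary expansion of $P$ has up to $K^2$ terms, and treating them one by one costs $O(K^2)\rho(\mathbf S)$. To reach $O(K)\rho(\mathbf S)$, we replace $\mathbf S$ by a nearby variable for which each term costs only $O(\rho(\mathbf S)/K)$.

### A. Regularization

The bound on sums in the next lemma follows the idea of [14]. We also need the dual bound on repeated conditioning, and we need to preserve near-invariance under $\theta$.

**Lemma 2.** Given $\mathbf S$, $K\ge1$ and $\xi>0$, there is a conditioned variable $\mathbf Z$ with the following properties, where $s=\rho(\mathbf Z)$ and $r=2s+2K\xi$. First,
$$12Ks+D(\mathbf Z,\mathbf S)\le(12K+4)\rho(\mathbf S)+12K\xi.\tag{9}$$
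Second, the sequences
$$\mathbf B_1=\mathbf T_1=\mathbf Z,\qquad\mathbf B_{j+1}=\mathbf Z-\mathbf B_j,\qquad\mathbf T_{j+1}=\mathbf T_j\wedge\mathbf Z$$
satisfy $\rho(\mathbf B_j)\le r$ and $\rho(\mathbf T_j)\le r$ for $j\le2K$.

*Proof:* Let $\eta=1/(12K)$. Choose $\mathbf Z$ such that $\rho(\mathbf Z)+\eta D(\mathbf Z,\mathbf S)$ is within $\xi$ of its infimum over all conditioned variables. Comparison with $\mathbf S$ gives (9), because $D(\mathbf S,\mathbf S)\le4\rho(\mathbf S)$. Comparison with an arbitrary $\mathbf Z'$, together with the triangle inequality for $D$, gives
$$s-\rho(\mathbf Z')\le\eta D(\mathbf Z',\mathbf Z)+\xi.\tag{10}$$
Below we use $e(\mathbf Z,\mathbf Z)\le2s$, and letters refer to Lemma 1.

Take $\mathbf Z'=\mathbf Z\wedge\mathbf B_j$. By (c), $e(\mathbf Z',\mathbf Z)\le2s$. Since $\mathbf B_j$ has $\mathbf Z$ as a summand, (a) and (b) give
$$e(\mathbf Z,\mathbf Z')=e(\mathbf Z',\mathbf Z)+e(\mathbf Z,\mathbf B_j)\le4s .$$
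By (f) and (10),
$$\rho(\mathbf B_{j+1})\le\rho(\mathbf B_j)+s-\rho(\mathbf Z')\le\rho(\mathbf B_j)+6\eta s+\xi .$$

Now take $\mathbf Z'=\mathbf Z-\mathbf T_j$. By (b), $e(\mathbf Z,\mathbf Z')\le2s$. By (b) and (c),
$$e(\mathbf Z',\mathbf Z)=h(\mathbf Z-\mathbf Z-\mathbf T_j)-h(\mathbf Z)\le e(\mathbf Z,\mathbf Z)+e(\mathbf T_j,\mathbf Z)\le4s .$$
Since $\rho(\mathbf Z')=\rho(\mathbf T_j-\mathbf Z)$, (f) and (10) give $\rho(\mathbf T_{j+1})\le\rho(\mathbf T_j)+6\eta s+\xi$.

Both sequences start at $s$, and $s+2K(6\eta s+\xi)=r$. ∎

### B. Proof of Theorem 3

Take $\mathbf Z$ from Lemma 2, and put $\mathbf T=\mathbf T_{2K}$ and $\mathbf B=\mathbf B_{2K}$. Letters again refer to Lemma 1.

*1) A variable that adds little entropy to $\mathbf Z$:* Let $\epsilon_j=e(\mathbf T_j,\mathbf Z)=h(\mathbf T_j)-h(\mathbf T_{j+1})$. By (c), $2s\ge\epsilon_1\ge\epsilon_2\ge\cdots$.

With side information omitted, $\mathbf T_j=(Z_1\,|\,Z_1-Z_2,\dots,Z_1-Z_j)$ for independent copies $Z_i$. Hence $\mathbf T_K\wedge\mathbf T_K$ and $\mathbf T_{2K}$ condition on the same information, and by (a) and (e),
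$$\sum_{j=K}^{2K-1}\epsilon_j=h(\mathbf T_K)-h(\mathbf T_{2K})=e(\mathbf T_K,\mathbf T_K)\le2r .$$
Therefore $e(\mathbf T,\mathbf Z)=\epsilon_{2K}\le2r/K$.

*2) The same property for $K$ dilates:* Define $\mathbf W_0=\mathbf T$, $\mathbf W_i=\mathbf W_{i-1}\wedge\theta^{-i}\mathbf T$, and $\mathbf W=\mathbf W_{K-1}$. By (b) and (c), for $0\le i<K$,
$$e(\theta^i\mathbf W,\mathbf Z)=e(\mathbf W,\theta^{-i}\mathbf Z)\le e(\theta^{-i}\mathbf T,\theta^{-i}\mathbf Z)=\epsilon_{2K}\le2r/K.\tag{11}$$
Similarly,
$$h(\mathbf W_{i-1})-h(\mathbf W_i)=e(\mathbf W_{i-1},\theta^{-i}\mathbf T)\le e(\theta^{-(i-1)}\mathbf T,\theta^{-i}\mathbf T)=\rho(\mathbf T)\le r .$$
It follows from (a) that
$$e(\mathbf Z,\mathbf W)=e(\mathbf W,\mathbf Z)+h(\mathbf Z)-h(\mathbf W)\le\sum_{j=1}^{2K}\epsilon_j+Kr\le4Ks+Kr.\tag{12}$$

*3) Replacing the terms of $P$:* Write $P(z)=\sum_{0\le i,j<K}c_{ij}2^jz^i$ with $c_{ij}\in\{0,\pm1\}$. In $Z-\sum c_{ij}2^j\theta^iW$, replace the terms $c_{ij}2^j\theta^iW$ one at a time by $c_{ij}2^jZ_{ij}$, where each $Z_{ij}$ is a new independent copy of $Z$.

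Inequality (1), conditioned on all side information, allows the replaced term to depend on the rest of the sum. By (b) and (11), each replacement costs at most $e(c_{ij}2^j\theta^i\mathbf W,\,c_{ij}2^j\mathbf Z)\le2r/K$.

The variable $\mathbf B$ is a sum of $K$ copies of $\mathbf Z$ and $K$ copies of $-\mathbf Z$. So for each $j$, the sum $\sum_ic_{ij}Z_{ij}$ can be completed to a copy of $\mathbf B$ by adding independent terms, which cannot decrease entropy. Thus
$$h(\mathbf Z-P(\theta)\mathbf W)\le h(\mathbf Z+\mathbf B+2\mathbf B+\dots+2^{K-1}\mathbf B)+2Kr.\tag{13}$$

By (b) and (e), $h(\mathbf Z+\mathbf B)\le h(\mathbf Z)+4Ks$. One more use of (1), followed by (b) and (e), gives
$$h(\mathbf B-2\mathbf B)\le h(\mathbf B-\mathbf B-\mathbf B)+e(\mathbf B,\mathbf B)\le h(\mathbf B)+3e(\mathbf B,\mathbf B)\le h(\mathbf B)+6r .$$
The variables $\mathbf B$ and $-\mathbf B$ agree up to relabeling the side information. By (b), adding $2^j\mathbf B$ to a sum that already contains $2^{j-1}\mathbf B$ therefore increases its entropy by at most $e(2\mathbf B,\mathbf B)\le6r$. Hence (13) gives
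$$e(P(\theta)\mathbf W,\mathbf Z)\le4Ks+8Kr.\tag{14}$$

*4) Returning to $\mathbf S$:* By (d), (b), (12) and (14),
$$\begin{aligned}
e(P(\theta)\mathbf S,\mathbf S)&\le e(P(\theta)\mathbf S,P(\theta)\mathbf W)+e(P(\theta)\mathbf W,\mathbf Z)+e(\mathbf Z,\mathbf S)\\
&\le e(\mathbf S,\mathbf Z)+e(\mathbf Z,\mathbf W)+e(P(\theta)\mathbf W,\mathbf Z)+e(\mathbf Z,\mathbf S)\\
&\le D(\mathbf Z,\mathbf S)+8Ks+9Kr\\
&=D(\mathbf Z,\mathbf S)+26Ks+18K^2\xi .
\end{aligned}$$
Multiplying (9) by $26/12$ bounds the last line by $(26K+9)\rho(\mathbf S)+(26K+18K^2)\xi$. Let $\xi\to0$. ∎

**Remark 1.** The scale $\sqrt{\log q}$ in Theorem 2 has a counterpart over the reals. For transcendental $\lambda$, the least value of $|A+\lambda A|/|A|$ over sets of a given size is $\exp(\Theta(\sqrt{\log|A|}))$. The upper bound is due to Konyagin and Łaba [16], who used sets like $\mathcal A_t(\lambda)$, and the lower bound is due to Conlon and Lim [17]. Our converse needs a bound that holds in groups with torsion, uniformly in $p$ and in the block length. ◊

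## VI. Linear Sum-Capacity of the Two-Hop IC over $\mathbb F_{p^m}$

For linear codes the answer is exact.

**Theorem 4.** Let $\gamma,\gamma'\in\mathbb F_q\setminus\{0,1\}$ have degrees $d,d'$. Then
$$\frac{C_{\rm lin}}{\log q}=\begin{cases}2,&\gamma,\gamma'\text{ conjugate},\\[3pt]2-\dfrac{2}{4d-1},&d=d'\text{ and }\gamma,\gamma'\text{ not conjugate},\\[8pt]2-\dfrac1{2\min\{d,d'\}},&d\ne d'.\end{cases}$$

*Proof:* The conjugate case follows from (3), so assume that $\gamma,\gamma'$ are not conjugate.

If a message is not determined by its destination's observation in a linear code, the error probability is at least $1/2$. We may therefore consider only zero-error codes, whose decoders can be taken linear.

Multiplication by a field element is self-adjoint for the non-degenerate form $\mathrm{Tr}_{\mathbb F_q/\mathbb F_p}(\sum_i x_iy_i)$. Taking adjoints of all maps in a zero-error code thus gives a code of the same rates for the reversed network with transposed hop matrices. Transposition preserves cross-ratios, so $C_{\rm lin}$ is symmetric in $\gamma,\gamma'$. We may assume $d\le d'$, and this case is treated in Sections VI-A and VI-B. ∎

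**Remark 2.** The hypothesis of [1] is $d=d'=m$. For non-conjugate cross-ratios, Theorem 4 then gives $(2m-\frac{2m}{4m-1})\log p$. For $m=2$ the normalized rate is $12/7$, compared with $3/2$ in [1] and $5/3$ for the analogue of [4]. Together with Theorem 2, it also shows that linear codes are strictly suboptimal for almost all channels when $m$ is fixed and $p$ is large. ◊

### A. Proof of Theorem 4: Achievable scheme

Let $\alpha_1,\dots,\alpha_d$ be the conjugates of $\gamma$, and let $\beta_1,\dots,\beta_{d'}$ be those of $\gamma'$. None of them is 0 or 1. Field automorphisms are $\mathbb F_p$-linear. By applying one at the outputs of a hop and its inverse at the inputs, the nodes can replace $\gamma$ by any $\alpha_i$, and $\gamma'$ by any $\beta_i$, separately in each channel use.

Let $\mathcal P_j$ be the space of polynomials over $\mathbb F_q$ of degree less than $j$, with $\mathcal P_0=\{0\}$. A member of $\mathcal P_j$, or of $z\mathcal P_j$, is determined by its values at $j$ distinct non-zero points. We use two operations, each taking one channel use.

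- To *send $(f,g)$ at $\alpha$*, the sources transmit $f(\alpha)$ and $g(\alpha)$. The relays obtain the values of $f+g$ and $zf+g$ at $\alpha$.
- To *forward $(u,v)$ at $\beta$*, the relays transmit $u(\beta)$ and $-v(\beta)$. The destinations obtain the values of $u-v$ and $zu-v$ at $\beta$.

Put $\pi(z)=\prod_{i\le d}(z-\alpha_i)$ and $\omega(z)=\prod_{i<d}\frac{z-\alpha_i}{\alpha_d-\alpha_i}$. Neither vanishes at 0 or 1.

*1) Equal degrees:* As in the three-phase scheme of [4], two blocks each leave one interfering symbol, and a third block resolves both. Here the third block has length $2d-1$, and the relays combine its channel uses.

*Block 1.* Send messages $f,g\in\mathcal P_d$ at $\alpha_1,\dots,\alpha_d$, and let $a$ be the coefficient of $z^{d-1}$ in $f$. The relays interpolate $u=f+g$ and $v=zf+g-a\pi$, both in $\mathcal P_d$, and forward them at $\beta_1,\dots,\beta_d$. We have
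$$u-v=(1-z)f+a\pi\in\mathcal P_d,\qquad zu-v=(z-1)g+a\pi\in\mathcal P_{d+1}.\tag{15}$$
Destination 1 interpolates $u-v$, finds $a$ by setting $z=1$, and recovers $f$. Destination 2 can recover $g$ once it knows $a$.

*Block 2.* Send new messages $f,g\in\mathcal P_d$ at the same points, and let $b=g(0)/\pi(0)$. The relays interpolate $u=f+g\in\mathcal P_d$ and $v=zf+g-b\pi\in z\mathcal P_d$, and forward them at $\beta_1,\dots,\beta_d$. Now
$$u-v=(1-z)f+b\pi,\qquad zu-v=(z-1)g+b\pi\in z\mathcal P_d .$$
Destination 2 recovers $b$ and $g$. Destination 1 can recover $f$ once it knows $b$.

*Block 3.* Take new messages $f_1,f_2,g_1\in\mathcal P_{d-1}$ and $g_2\in z\mathcal P_{d-1}$. Send $(f_1,g_1)$ and $(f_2,g_2)$ separately at $\alpha_1,\dots,\alpha_{d-1}$, and send $(f_1+f_2+a,\ g_1+g_2+b)$ at $\alpha_d$. Define
$$\begin{aligned}u_1&=f_1+g_1\in\mathcal P_{d-1},&u_2&=f_2+g_2+(a+b)\omega\in\mathcal P_d,\\ v_2&=zf_2+g_2\in z\mathcal P_{d-1},&v_1&=zf_1+g_1+(\alpha_da+b)\omega\in\mathcal P_d .\end{aligned}$$
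Relay 1 interpolates $u_1$, subtracts it from its last observation, and then interpolates $u_2$. Relay 2 obtains $v_2$ and then $v_1$ in the same way. They forward $(u_1,v_1)$ at $\beta_1,\dots,\beta_d$ and $(u_2,v_2)$ at $\beta_1,\dots,\beta_{d-1}$.

The two destinations interpolate, respectively,
$$u_1-v_1=(1-z)f_1-(\alpha_da+b)\omega,\qquad zu_1-v_1=(z-1)g_1-(\alpha_da+b)\omega,$$
which both lie in $\mathcal P_d$. Setting $z=1$ gives $\alpha_da+b$ to both destinations. Each now knows $a$ and $b$, so it recovers $f_1$ or $g_1$ and completes Blocks 1 and 2. Finally,
$$u_2-v_2=(1-z)f_2+(a+b)\omega,\qquad zu_2-v_2=(z-1)g_2+(a+b)z\omega,$$
and $d-1$ values of these determine $f_2$ and $g_2$.

Each user has delivered $4d-2$ symbols of $\mathbb F_q$ in $4d-1$ channel uses, as required.

*2) Unequal degrees:* Let $d<d'$. Use the first hop of Block 1 to produce $u,v$. In addition, send $f_1\in\mathcal P_d$ and $g_1\in z\mathcal P_{d-1}$ at $\alpha_1,\dots,\alpha_d$, which is the alignment of [1]. The relays interpolate $u_1=f_1+g_1\in\mathcal P_d$ and $v_1=zf_1+g_1\in z\mathcal P_d$. They forward $(u,v)$ at $\beta_1,\dots,\beta_d$, then $(u_1,v_1)$ at $\beta_1,\dots,\beta_{d-1}$, and then $(u+u_1,v+v_1)$ at $\beta_{d+1}$.

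Destination 1 recovers $u-v$ and $f$ by (15). After cancelling $u-v$ from its last observation, it has $d$ values of $(1-z)f_1$, which give $f_1$. Destination 2 recovers $g_1$ from $d-1$ values of $(z-1)g_1$. After cancelling this term, it has $d+1$ values of $zu-v$, which give $a$ and $g$ by (15). In total, $4d-1$ symbols are delivered in $2d$ channel uses. ∎

### B. Proof of Theorem 4: Converse

All dimensions are over $\mathbb F_p$, and here $N=mn$. Let the codebooks $\mathcal X_1,\mathcal X_2\subseteq\mathbb F_q^n$ have codimensions $\delta_1,\delta_2$, and put $\delta=\delta_1+\delta_2$. The sum-rate is $(2-\delta/N)\log q$. With relay maps $A$ and $B$,
$$Y_3=(A+B\gamma)X_1+EX_2,\qquad Y_4=FX_1+(\gamma'A+B)X_2,$$
where $E=A+B$ and $F=\gamma'A+B\gamma$. Note that
$$\gamma'A-A\gamma=F-E\gamma.\tag{16}$$
At each destination, zero error forces the desired map to be injective on its codebook, with image meeting the interference space only in 0. Hence $\dim E\mathcal X_2\le\delta_1$ and $\dim F\mathcal X_1\le\delta_2$. The minimal polynomial $\pi$ of $\gamma$ has coefficients in $\mathbb F_p$, and $\pi(\gamma')\neq0$.

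*1) A first bound:* The space
$$\mathcal V=\{x\in\mathcal X_1:\ Fx=0,\ \gamma x\in\mathcal X_2,\ E\gamma x=0\}$$
has codimension at most $2\delta$. Suppose that $x,\gamma x,\dots,\gamma^{d-1}x\in\mathcal V$. By (16), $A\gamma^ix=\gamma'^iAx$ for $i\le d$, so $\pi(\gamma')Ax=A\pi(\gamma)x=0$. Thus $Ax=0$, and $Fx=0$ gives $B\gamma x=0$. Injectivity at destination 1 forces $x=0$. So $d$ subspaces of codimension at most $2\delta$ intersect trivially, and
$$N\le2d\,\delta.\tag{17}$$
This proves the converse for $d<d'$.

*2) A second bound:* The space $\mathcal C=\bigcap_{0\le i<d}\gamma^{-i}(\mathcal X_1\cap\mathcal X_2)$ is invariant under $\gamma$, and $\dim\mathcal C\ge N-d\delta$. Put $t_1=\dim E\mathcal C\le\delta_1$ and $t_2=\dim F\mathcal C\le\delta_2$. Let $\mathcal N$ be the $\mathbb F_p(\gamma')$-span of $E\mathcal C+F\mathcal C$, so that $\dim\mathcal N\le d'(t_1+t_2)$.

By (16), $A\gamma x\equiv\gamma'Ax\pmod{\mathcal N}$ for all $x\in\mathcal C$. Hence $\pi(\gamma')Ax\in\mathcal N$, and therefore $Ax\in\mathcal N$ and $Bx=Ex-Ax\in\mathcal N$.

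When both inputs range over $\mathcal C$, the output at destination $k$ thus ranges over a subspace of $\mathcal N$ of dimension $\dim\mathcal C+t_k$. Adding the two resulting inequalities gives
$$2\dim\mathcal C\le(2d'-1)(t_1+t_2)\le(2d'-1)\delta .$$
Consequently $N\le(d+d'-\tfrac12)\delta$. For $d=d'$ this says $\delta/N\ge2/(4d-1)$. ∎

## VII. Concluding Remarks

The linear sum-capacity of the finite-field $2\times2\times2$ IC depends only on the degrees of the two cross-ratios and on whether they are conjugate. The Shannon sum-capacity also depends on the heights of their integer relations, and its gap to the cut-set bound has order $\log q/\kappa$ for every network with non-zero coefficients and invertible hops.

We have not optimized the constants 8 and 250. With these values, the rate guaranteed by Theorem 1 exceeds the linear capacity only for large $p$. The exact Shannon sum-capacity for non-conjugate cross-ratios remains open.

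## References

[1] S.-N. Hong and G. Caire, "On interference networks over finite fields," arXiv:1308.0870.

[2] T. Gou, S. A. Jafar, S.-W. Jeon and S.-Y. Chung, "Aligned interference neutralization and the degrees of freedom of the 2×2×2 interference channel," arXiv:1012.2350.

[3] I. Shomorony and A. S. Avestimehr, "Degrees of freedom of two-hop wireless networks: Everyone gets the entire cake," *IEEE Trans. Inf. Theory*, 2014.

[4] I. Issa, S. L. Fong and A. S. Avestimehr, "Two-hop interference channels: Impact of linear schemes," *IEEE Trans. Inf. Theory*, 2015; arXiv:1309.0898.

[5] S. R. Krishnamurthy and S. A. Jafar, "On the capacity of the finite field counterparts of wireless interference networks," arXiv:1304.7745.

[6] I. Shomorony and A. S. Avestimehr, "A generalized cut-set bound for deterministic multi-flow networks and its applications," arXiv:1404.4995.

[7] H. Sun, "Capacity meets the four subspace problem: Distributed linear computation and the cross-ratio," arXiv:2610.42023.

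[8] H. Sun, "Capacity of generic symmetric distributed linear computation: The geometry of relations," arXiv:2611.09636.

[9] R. Con and I. Tamo, "Nonlinear repair of Reed–Solomon codes," *IEEE Trans. Inf. Theory*, 2022.

[10] A. S. Motahari, S. O. Gharan, M. A. Maddah-Ali and A. K. Khandani, "Real interference alignment: Exploiting the potential of single antenna systems," arXiv:0908.2282.

[11] J. Körner and K. Marton, "How to encode the modulo-two sum of binary sources," *IEEE Trans. Inf. Theory*, 1979.

[12] T. Tao, "Sumset and inverse sumset theory for Shannon entropy," *Combin. Probab. Comput.*, 2010.

[13] W. T. Gowers, B. Green, F. Manners and T. Tao, "On a conjecture of Marton," *Ann. of Math.*, 2025.

[14] R. Raghavan, "Improved bounds for the Freiman–Ruzsa theorem," arXiv:2512.11217.

[15] B. Bukh, "Sums of dilates," *Combin. Probab. Comput.*, 2008.

[16] S. Konyagin and I. Łaba, "Distance sets of well-distributed planar sets for polygonal norms," *Israel J. Math.*, 2006.

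[17] D. Conlon and J. Lim, "Sums of transcendental dilates," arXiv:2212.10128.
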